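# Near-deterministic second harmonic generation with half a photon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong coupling between one- and two-photon states has made second harmonic generation (SHG) observable with less than one photon in a resonator. We determine exactly how efficient this process can be. For a coherent input of photon flux $F$ and an internal loss rate $\kappa$, every passive converter obeys $\eta\le 2F/(2F+\kappa)$ and $\eta\le2\bar n$, whatever its nonlinearity. Here $\eta$ is the power efficiency and $\bar n$ is the mean number of stored quanta. An explicit chain of resonators with one–two-photon couplings approaches both limits at every input power. Half a photon is therefore necessary and sufficient for conversion arbitrarily close to 100%. With $M$ storage modes the relative shortfall of the chain is asymptotically $2\eta/(\pi^2M)$, and the rate $1/M$ is optimal. If only the phase-coherent output is counted, the smallest inefficiency scales as $1/\bar n^2$, or as $(\kappa/F)^{2/3}$.

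## Introduction

Strong coupling between a single photon and a photon pair was proposed for semiconductor cavities [1] and for ultrastrongly coupled circuits [2]. Wang *et al.* [3] realized it with a flux qubit coupled to two resonator modes. They detected SHG at a mean photon number of 0.25, with a ratio of about 0.1 between the harmonic and fundamental output amplitudes. They predicted a ratio of 0.3 at 1.5 photons, and suggested that lower loss and perfect feeding could lead to near-deterministic conversion.

For down-conversion, impedance matching indeed suffices [4,5], and Napoli *et al.* [6] have recently worked this out for the interaction of Ref. [3]. Up-conversion is harder. Photons in a coherent beam arrive independently, so the first photon of a pair has to be captured and kept until the second one comes.

Classical coupled-mode theory does not contain this constraint. It predicts complete SHG at a critical power that falls to zero as the nonlinearity grows [7]. The corresponding limit for lossy microresonators [8] also depends on the nonlinearity. Other bounds concern the shape of the driving pulse [9] or weakly coupled multiphoton absorbers [10]. To our knowledge, the largest efficiency allowed at a given photon number or power has not been determined.

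Here we find this optimum and construct a converter that approaches it. We also prove that no resonator with a single, linearly fed fundamental mode can match this converter. All results are analytical.

## Results

### Passive converters

We consider finitely many modes $a_j$ near the drive frequency $\omega$ and modes $b_j$ near $2\omega$. The number of stored quanta is

$$N=\sum_j a_j^\dagger a_j+2\sum_j b_j^\dagger b_j ,\qquad \bar n=\langle N\rangle .$$

In an ultrastrongly coupled circuit these are the dressed modes. We make the rotating-wave and Markov approximations and take zero temperature. In the frame of a coherent drive of amplitude $\alpha=\sqrt F$,

$$\dot\rho=-i[H,\rho]+\alpha[L-L^\dagger,\rho]+\mathcal D[L]\rho+\sum_j\mathcal D[K_j]\rho+\sum_\mu\mathcal D[J_\mu]\rho , \tag{1}$$

where $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$. We call this a *passive converter* under the following conditions.

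- $H$ is any Hamiltonian that commutes with $N$.
- $L$ lowers $N$ by one. The unconverted output field is $A=\alpha+L$.
- Each $K_j$ lowers $N$ by two and feeds a harmonic output port.
- The loss operators $J_\mu$ include $\sqrt\kappa\,a_j$ and $\sqrt\kappa\,b_j$ for every mode, with $\kappa>0$. Finitely many further channels are allowed. Each lowers $N$ by a fixed amount or preserves it (dephasing).

The operators $H$, $L$ and $K_j$ may be arbitrarily nonlinear. The effective one–two-photon interaction of Ref. [3] is a special case. In a steady state, the power efficiency and its phase-coherent part are

$$\eta=\frac2F\sum_j\langle K_j^\dagger K_j\rangle,\qquad \eta_c=\frac2F\sum_j|\langle K_j\rangle|^2\le\eta .$$

The theorems below hold for every steady state.

### Limit on the conversion efficiency

**Theorem 1.** *Every passive converter satisfies*

$$\eta\le2\bar n,\qquad \eta\le\eta_*\equiv\frac{2F}{2F+\kappa}. \tag{2}$$

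The reason is parity (see Methods). Harmonic emission does not change the parity of $N$, a fact familiar from two-photon absorption [11]. Each conversion therefore needs one input photon to arrive while $N$ is odd. Such arrivals occur at a rate of at most $F$ times the probability of odd $N$, even in the presence of quantum coherence.

In particular, the normalized efficiency obeys $P_{2\omega}/P_\omega^2\le2/(\hbar\omega\kappa)$, where $P_\omega$ and $P_{2\omega}$ are the input and harmonic powers.

### A converter that reaches the limit

We couple a broadband mode $c$ and then $M$ storage modes $a_1,\dots,a_M$ to a one-way line. Each storage mode has a harmonic partner $b_j$. Let $l_0=\sqrt\Lambda\,c$ and $l_j=\sqrt{\gamma}\,a_j$. The cascaded system [12] is described by

$$L=\sum_{j=0}^Ml_j,\qquad K_j=\sqrt\Lambda\,b_j,$$

$$H=\sum_{j=1}^M\Delta_ja_j^\dagger a_j+\frac i2\sum_{0\le j<k\le M}(l_j^\dagger l_k-l_k^\dagger l_j)+\frac{i\Lambda}2\sum_{j=1}^M(b_j^\dagger c\,a_j-c^\dagger a_j^\dagger b_j). \tag{3}$$

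The mode $c$ counts as a fundamental mode, and the only other dissipation is the loss $\kappa$ of each mode. All ports are linear. The only nonlinearity is the nondegenerate form [2] of the one–two-photon coupling, with strength $\Lambda/2$.

When the device is empty, a photon passes $c$ and enters the storage modes, which form an all-pass delay line. The stored photon then opens a decay path from $c$ into the harmonic ports. This path couples $c$ critically, so the next photon is absorbed and the pair is converted.

**Theorem 2.** *As $\Lambda\to\infty$ with the other parameters fixed, the converter (3) satisfies*

$$2\bar n-\eta\to0,\qquad \eta\to\frac{2F(1-\mathcal E)}{2F+\kappa-F\mathcal E}, \tag{4}$$

*where, with $w=F+\kappa$,*

$$\mathcal E=\int\frac{d\Omega}{2\pi}\,\frac{F}{\Omega^2+F^2/4}\prod_{j=1}^M\left[1-\frac{\gamma w}{(\Omega+\Delta_j)^2+(\gamma+w)^2/4}\right]. \tag{5}$$

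*For every $F$ and $\kappa$ there is an explicit choice of $\gamma$ and $\Delta_j$ for which the limiting efficiency obeys*

$$1-\frac\eta{\eta_*}=\frac{2\eta_*}{\pi^2M}\,[1+o(1)]\qquad(M\to\infty). \tag{6}$$

Both bounds in Eq. (2) are therefore sharp. Optimized over the ratio $F/\kappa$, the supremum of the efficiency at a given $\bar n$ or below is exactly $\min(1,2\bar n)$. It is 50% at a quarter of a photon and 100% at half a photon.

One storage mode, with a single harmonic port, already performs well. For $M=1$, $\Delta_1=0$ and $\gamma=\sqrt{w(w+F)}$, Eq. (4) gives

$$\eta=\frac{8F}{4F+\left(\sqrt{F+\kappa}+\sqrt{2F+\kappa}\right)^2}. \tag{7}$$

This has the optimal slope $2F/\kappa$ at weak drive. For $F\gg\kappa$ it tends to 81.4%, with $\bar n=0.407$.

The number of modes in Eq. (6) is also optimal.

**Theorem 3.** *Every passive converter with $M$ fundamental modes and no dephasing channel satisfies*

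$$\sqrt{1-\frac\eta{\eta_*}}+\sqrt{\Big(1+\frac\kappa F\Big)(2\bar n-\eta)}\ \ge\ \sqrt{\frac{2\eta}{\pi^2(M+1)}}. \tag{8}$$

Thus the constant in Eq. (6) cannot be improved by converters of this kind that approach $\eta=2\bar n$. Energy balance gives $2\bar n-\eta\le(2F/\kappa)(1-\eta/\eta_*)$, so none of them can improve the rate $1/M$.

### Phase-coherent output

Phase-sensitive detection, as used in Ref. [3], records only $\eta_c$. Half a photon is not enough to bring this quantity close to one.

**Theorem 4.** *Every passive converter satisfies*

$$1-\eta_c\ge\frac1{9(\bar n+1)^2}. \tag{9}$$

*For $\kappa/F\le10^{-3}$, the infimum over all passive converters obeys*

$$\tfrac13(\kappa/F)^{2/3}\le\inf(1-\eta_c)\le36\,(\kappa/F)^{2/3}. \tag{10}$$

*The upper bound is met by one mode with one harmonic port and $\bar n\le8(F/\kappa)^{1/3}$. Hence the exponent in Eq. (9) is sharp.*

This converter has $H=0$ and couplings that saturate with photon number:

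$$L=-\alpha S,\qquad K=\alpha\sqrt{\tfrac{1+\beta}2}\,S^2,\qquad S|n\rangle=\sqrt{\tfrac n{n+3}}\,|n-1\rangle, \tag{11}$$

with $\beta=(\kappa/F)^{1/3}$. We take the idea of nearly number-independent couplings from the Heisenberg-limited laser of Baker *et al.* [13].

### Comparison with the two-mode resonator

The calibration and loss rates of Ref. [3] correspond to $F\approx1.6\kappa$. There Eq. (2) allows $\eta=0.76$, and Eq. (7) gives $0.65$. The measured amplitude ratio of 0.1 is a different quantity from $\eta$. With a fundamental transmission amplitude of at most about 0.17, it corresponds to a power efficiency of order $10^{-3}$ or less.

Much of that gap comes from the weak ports of the experiment. A fairer benchmark is a fully optimized resonator with one fundamental mode, a linear port $L=\sqrt{\kappa_e}\,a$, and arbitrary $H$ and $K_j$. This class includes the perfect feeding proposed in Ref. [3]. We prove the following comparison (see Supplementary Information).

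| | One fundamental mode, linear port | Chain (3), $\Lambda,M\to\infty$ |
|---|---|---|
| $\eta$ for $F\ll\kappa$, leading order | at most $\frac{32}{27}F/\kappa$ | $2F/\kappa$ |
| $F/\kappa$ needed for $\eta=1-\epsilon$, $\epsilon\to0$ | at least $[\frac14-o(1)]\,\epsilon^{-1}\ln(1/\epsilon)$ | $(1-\epsilon)/(2\epsilon)$ |

The saving in power thus grows without bound as $\eta\to1$. For the ordinary resonant $\chi^{(2)}$ cavity, linearized fluctuation theory gives the larger estimate $F/\kappa\simeq1/(4\epsilon^2)$. At 99% efficiency this is about 2500, compared with 49.5 for the chain.

## Discussion

Once the one–two-photon coupling is strong enough, SHG is limited by the storage of the unpaired photon. Equation (2) gives this limit exactly, and the chain (3) approaches it without a control field or a real atomic excitation.

The constructions are idealized. The chain needs selective couplings $\Lambda/2$ much larger than the other rates, beyond the coupling-to-loss ratio of about 6 in Ref. [3]. For $M>1$ its output is spread over $M$ ports and is only partly coherent. The converter (11) emits one nearly coherent beam, but we give no circuit for its couplings, and the constants in Eq. (10) are not optimized. The exact optimum for a single harmonic port remains open.

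## Methods

### Balance of probability currents

Let $P_k$ project onto $N=k$, and write $p_k=\langle P_k\rangle$ and $\|X\|_\rho^2=\mathrm{Tr}\,X\rho X^\dagger$. Each sector is finite-dimensional. Since $d\langle N\rangle/dt\le F-\kappa\langle N\rangle$, time averages of $\rho$ have limit points, so steady states exist. Define

$$u_k=\|P_kA\|_\rho^2,\qquad h_k=\sum_j\|P_kK_j\|_\rho^2,\qquad h_{-1}=0 .$$

Let $\ell_k\ge0$ be the total rate of jumps $J_\mu$ from $N>k$ to $N\le k$.

We take the trace of Eq. (1) with $P_{\le k}=P_0+\dots+P_k$. The Hamiltonian drops out. Because $[P_{\le k},L]=P_kL$, the drive and $\mathcal D[L]$ contribute

$$\alpha\langle P_kL+L^\dagger P_k\rangle+\langle L^\dagger P_kL\rangle=u_k-Fp_k .$$

The harmonic ports contribute $h_k+h_{k-1}$, and the losses contribute $\ell_k$. In a steady state, therefore,

$$Fp_k=u_k+h_k+h_{k-1}+\ell_k . \tag{12}$$

Current balances of this type are standard for rate equations (see, e.g., Ref. [14]). Equation (12) is exact with all coherences retained, and every term is nonnegative.

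Since $\ell_k\ge\kappa(k+1)p_{k+1}/2$, we also obtain

$$p_{k+1}\le\frac{2F}{\kappa(k+1)}\,p_k , \tag{13}$$

so all moments of $N$ are finite.

### Proof of Theorem 1

Summing Eq. (12) over odd $k$ counts each $h_k$ once. Hence

$$\frac\eta2=\frac1F\sum_kh_k\le p_{\rm odd}\le\bar n . \tag{14}$$

Summing over all $k$ gives the energy balance

$$F=\sum_ku_k+F\eta+\sum_k\ell_k,\qquad\sum_k\ell_k\ge\kappa\bar n . \tag{15}$$

Thus $F\ge F\eta+\kappa\eta/2$, which is $\eta\le\eta_*$. ∎

### Lower bounds in Theorem 4

Put $v_k=1/(3k+3)$, $g_k=1-v_k$ and $\bar g_k=(g_k+g_{k+1})/2$. We have $v_k-v_{k+1}=3v_kv_{k+1}\ge v_k(v_k+v_{k+1})$, which is equivalent to $1/\bar g_k\le1+v_k$.

Multiplying Eq. (12) by $g_k$ and summing gives $2\sum_k\bar g_kh_k\le F\langle g_N\rangle$. By the Cauchy–Schwarz inequality,

$$\eta_c\le\langle1/\bar g_N\rangle\,\frac2F\sum_k\bar g_kh_k\le(1+\langle v_N\rangle)(1-\langle v_N\rangle).$$

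Convexity gives $\langle v_N\rangle\ge1/(3\bar n+3)$, which proves Eq. (9).

With $y=\kappa/F$, Eq. (15) also gives $1-\eta_c\ge y\bar n$. The larger of $y(\bar n+1)$ and $1/[9(\bar n+1)^2]$ is at least $(y^2/9)^{1/3}$. Hence $1-\eta_c\ge(y^2/9)^{1/3}-y$, which exceeds $y^{2/3}/3$ for $y\le10^{-3}$. ∎

## Supplementary Information

### Evolution after a jump to the vacuum

Assume that there is no dephasing. Equation (1) can be written as $\dot\rho=\mathcal G\rho+\rho\mathcal G^\dagger+\sigma$, with

$$\mathcal G=G-\tfrac F2-\alpha L^\dagger,\qquad G=-iH-\tfrac12\Gamma,\qquad\Gamma=L^\dagger L+\sum K_j^\dagger K_j+\sum J_\mu^\dagger J_\mu,$$

$$\sigma=A\rho A^\dagger+\sum K_j\rho K_j^\dagger+\sum J_\mu\rho J_\mu^\dagger .$$

Write $\sigma_k=\mathrm{Tr}\,P_k\sigma$. Equation (12) gives $\sigma_k\le Fp_k$ and $\sigma_0=Fp_0$.

The operator $\mathcal G$ never lowers $N$. The block $N\le1$ of the steady state therefore equals $\int_0^\infty U_t\sigma U_t^\dagger dt$, where $U_t$ is the decaying evolution generated by $P_{\le1}\mathcal GP_{\le1}$ on that block. For $x_t=U_tx$,

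$$-\frac d{dt}\|x_t\|^2=w\|P_1x_t\|^2+\sum_E|\langle0|E|x_t\rangle|^2 . \tag{16}$$

Here $E$ runs over the *escape channels*: $A$, and any one-quantum loss other than the internal loss $\kappa$. Define the escape probability and the stationary escape rate,

$$\mathcal E=\sum_E\int_0^\infty|\langle0|EU_t|0\rangle|^2dt,\qquad e_0=\sum_E\|P_0E\|_\rho^2 .$$

By Eq. (16), the maps $x\mapsto\sqrt wP_1x_t$ and $x\mapsto(\langle0|E|x_t\rangle)_E$ are contractions into square-integrable functions of $t$. Their squared norms on $|0\rangle$ are $1-\mathcal E$ and $\mathcal E$. Apply them to $(P_0+P_1)\sigma^{1/2}$ and use the triangle inequality for the Hilbert–Schmidt norm. This gives

$$\left|\sqrt{wp_1}-\sqrt{(1-\mathcal E)Fp_0}\right|\le\sqrt{\sigma_1}. \tag{17}$$

The same argument, for any $0\le\sigma'\le\sigma$, gives

$$\sqrt{e_0}\ge\sqrt{\mathcal E\sigma_0'}-\sqrt{\sigma_1'} . \tag{18}$$

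### Proof of Theorem 2

**Step 1: the fast modes are nearly empty.** The operator $n_f=c^\dagger c+\sum b_j^\dagger b_j$ commutes with the nonlinear coupling, and the cascade does not act back on $c$. Stationarity gives

$$(\Lambda+\kappa)\langle n_f\rangle=-2\alpha\sqrt\Lambda\,\mathrm{Re}\langle c\rangle\le2\sqrt{F\Lambda\langle n_f\rangle},$$

so $\langle n_f\rangle\le4F/\Lambda$. Split $P_1=P_c+P_s$, where $P_c$ projects onto $c^\dagger|0\rangle$. Then $\|P_c\|_\rho=O(\Lambda^{-1/2})$.

**Step 2: the second photon is converted.** Let $L_s=\sum_{j\ge1}l_j$. For the chain,

$$G=G_s-\tfrac\Lambda2n_f-\sqrt\Lambda\,L_s^\dagger c+\tfrac\Lambda2\sum_j(b_j^\dagger ca_j-c^\dagger a_j^\dagger b_j),$$

with $G_s$ independent of $\Lambda$. The vectors $\phi_j=(c^\dagger a_j^\dagger+b_j^\dagger)|0\rangle$ satisfy

$$G\phi_j=G_s\phi_j-\sqrt\Lambda\,L^\dagger a_j^\dagger|0\rangle .$$

Define

$$Y=-\frac\alpha{\sqrt\Lambda}\sum_j|\phi_j\rangle\langle0|a_j,\qquad Z=P_2-Y .$$

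Then $\|Y\|=O(\Lambda^{-1/2})$ and $GY=G_sY+\alpha L^\dagger P_s$. Consequently

$$Z\mathcal G=(G-\tfrac F2)Z+R,\qquad R=G_sY-YG+\alpha YL^\dagger-\alpha L^\dagger P_c .$$

The operators $G_sY$, $YGP_s$ and $YL^\dagger$ have norm $O(\Lambda^{-1/2})$, while $YGP_c$ has norm $O(1)$. On the sector $N=2$ we have $\Gamma\ge\kappa$, and $\|\Gamma^{-1/2}L^\dagger P_1\|\le1$. Step 1 then yields $\|\Gamma^{-1/2}R\|_\rho=O(\Lambda^{-1/2})$.

Set $X=\|\Gamma^{1/2}Z\|_\rho$ and $\zeta=\|Z\|_\rho\le X/\sqrt\kappa$. Stationarity of $\mathrm{Tr}\,Z\rho Z^\dagger$ reads

$$X^2+F\zeta^2=2\,\mathrm{Re}\,\mathrm{Tr}\,R\rho Z^\dagger+\mathrm{Tr}\,Z\sigma Z^\dagger .$$

Since $\sigma_k\le Fp_k$ and $\sqrt{p_2}\le\zeta+\|Y\|$, the last term is at most $F(\zeta+2\|Y\|)^2$. Therefore

$$X^2\le\left(2\|\Gamma^{-1/2}R\|_\rho+4F\|Y\|/\sqrt\kappa\right)X+4F\|Y\|^2 .$$

It follows that $X=O(\Lambda^{-1/2})$ and $p_2=O(1/\Lambda)$. By Eq. (13), $\sum_{k\ge2}kp_k=O(1/\Lambda)$ as well.

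Moreover,

$$P_1A=LZ+\alpha P_c+(LY+\alpha P_s).$$

Here $\|LZ\|_\rho\le X$, and the bracket has norm $O(\Lambda^{-1/2})$. Hence $u_1=O(1/\Lambda)$.

**Step 3: the efficiency.** We have $h_1\le Fp_2$ and $\ell_1\le\kappa(2p_2+3p_3)$. Equation (12) at $k=1$ thus gives $h_0=Fp_1-O(1/\Lambda)$. With Eq. (14), both $\eta/2$ and $\bar n$ equal $p_1+O(1/\Lambda)$.

Also $\sigma_1\le u_1+h_1+\ell_1\to0$ and $p_0+p_1\to1$. Equation (17) now gives Eq. (4).

The amplitude $\langle0|AU_t|0\rangle$ is $\alpha e^{-Ft/2}$ times the step response of the linear cascade. Each storage mode contributes the transfer function

$$r_j(s)=\frac{s+i\Delta_j+(\kappa-\gamma)/2}{s+i\Delta_j+(\kappa+\gamma)/2}.$$

On the line $s=F/2+i\Omega$, the corresponding factor for $c$ has modulus tending uniformly to one. Parseval's identity gives Eq. (5). For $M=1$ and $\Delta_1=0$ it yields $1-\mathcal E=4\gamma w/[(\gamma+w)(\gamma+w+F)]$, and hence Eq. (7).

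**Step 4: choice of parameters.** Put

$$\gamma=wM^{1/3},\qquad W=\frac{\pi wM}2,\qquad\xi=\frac{\gamma+w}2,\qquad\theta=\frac\gamma{\gamma+w}.$$

The density $\ln(W/|\Delta|)/(\pi w)$ on $[-W,W]$ has total mass $M$. Divide $[-W,W]$ into $M$ intervals of unit mass and place one $\Delta_j$ in each.

Let $\Pi(\Omega)$ be the product in Eq. (5), and let $k(x)=\xi/[\pi(x^2+\xi^2)]$. Then

$$-\ln\Pi\ge2\pi w\theta\sum_jk(\Omega+\Delta_j).$$

The sum differs from the integral against the density by at most the total variation of $k$, which is $2/(\pi\xi)$. Extending that integral to the whole line can only lower it. The Poisson formula gives

$$\int k(\Omega+\Delta)\ln\frac W{|\Delta|}\,d\Delta=\frac12\ln\frac{W^2}{\Omega^2+\xi^2}.$$

Combining these facts,

$$\Pi(\Omega)\le e^{4w/\xi}\left(\frac{W}{\xi}\right)^{2(1-\theta)}\frac{\Omega^2+\xi^2}{W^2}.$$

The prefactor tends to one as $M\to\infty$. Use this bound for $|\Omega|<W$ and $\Pi\le1$ elsewhere:

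$$\mathcal E\le[1+o(1)]\left(\frac{2F}{\pi W}+\frac{\xi^2}{W^2}\right)=\frac{4F}{\pi^2wM}[1+o(1)].$$

By Eq. (4), $1-\eta/\eta_*=w\mathcal E/(2F+\kappa-F\mathcal E)$. This proves the upper estimate in Eq. (6). The lower estimate is Theorem 3, applied with $M+1$ fundamental modes. ∎

### Proof of Theorem 3

We first bound $\mathcal E$ from below. On the $M$-dimensional sector $N=1$, put $G_0=G+\kappa/2$ and $|l\rangle=L^\dagger|0\rangle$. Since $G_0+G_0^\dagger\le-|l\rangle\langle l|$, we have $\int_0^\infty e^{G_0s}|l\rangle\langle l|e^{G_0^\dagger s}ds\le1$. Thus

$$Tf=\int_0^\infty e^{G_0s}|l\rangle f(s)\,ds$$

is a contraction on $L^2(0,\infty)$ of rank at most $M$.

From $P_1U_t|0\rangle=-\alpha e^{-Ft/2}\int_0^te^{Gs}|l\rangle ds$ we obtain $1-\mathcal E=\mathrm{Tr}\,TCT^\dagger$, where

$$C(s,s')=w\,e^{-\kappa(s+s')/2-F\max(s,s')}$$

is a positive kernel of unit trace. By Ky Fan's principle [15], $\mathrm{Tr}\,TCT^\dagger$ is at most the sum of the $M$ largest eigenvalues of $C$.

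Let $q=F/w$, and write an eigenfunction with eigenvalue $\lambda$ as $e^{-\kappa s/2}\varphi(v)$, with $v=e^{-Fs}$. The eigenvalue equation becomes

$$-q\lambda\varphi''=v^{1/q-2}\varphi,\qquad\varphi(0)=\varphi'(1)=0 .$$

Its solution is the Bessel function $\varphi=\sqrt v\,J_q(zv^{1/(2q)})$, with $z=2\sqrt{q/\lambda}$ and $J_{q-1}(z)=0$. Hence $\lambda_k=4q/j_{q-1,k}^2$.

The positive zeros $j_{\nu,k}$ increase with the order for $\nu>-1$ [16], so $j_{q-1,k}\le j_{1/2,k}=k\pi$. Therefore

$$\mathcal E\ge\sum_{k>M}\frac{4q}{\pi^2k^2}\ge\frac Fw\,\tau,\qquad\tau=\frac4{\pi^2(M+1)} .$$

Now take $\sigma'=\sum K_j\rho K_j^\dagger+\kappa\sum a_j\rho a_j^\dagger$, and let $\delta=\sum_{k\ge2}p_k$. Equation (12) gives $\sum_{k\ge1}h_k\le F\delta$ and $Fp_1\ge h_0$. Thus

$$\sigma_0'=h_0+\kappa p_1\ge w(\eta/2-\delta),\qquad\sigma_1'\le(F+2\kappa)\delta .$$

In Eq. (15), escape adds to the internal loss $\kappa\bar n$. Hence $e_0\le F-F\eta-\kappa\bar n\le F(1-\eta/\eta_*)$. Equation (18) and $\tau\le1$ then give

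$$\sqrt{1-\eta/\eta_*}\ge\sqrt{\tau\eta/2}-\left(1+\sqrt{1+2y}\right)\sqrt\delta .$$

Finally, $\bar n\ge p_{\rm odd}+2\delta$ and Eq. (14) imply $4\delta\le2\bar n-\eta$. Together with $1+\sqrt{1+2y}\le2\sqrt{1+y}$, this proves Eq. (8). ∎

### Upper bound in Theorem 4

Take the converter (11) in units $F=1$, so that $\kappa=\beta^3$ and $\beta\le0.1$. Define

$$d=1-S,\qquad x=N+3,\qquad t_j=\frac{N+j}{N+j+3},\qquad B=(N+4)S .$$

Then $S^\dagger S=t_0$, $SS^\dagger=t_1$, $[B,S^\dagger]=1$ and $[B,S]=-S^2$. We use stationarity of $V=2N-B-B^\dagger$, together with the identities

$$f(N)S+S^\dagger f(N)=-d^\dagger f(N)d+f(N)+t_0f(N-1),$$

$$(d^\dagger d)^2=(1+t_0)^2+t_0+t_1+\left[S^2-(2+t_0+t_1)S+\text{h.c.}\right].$$

*Drive and fundamental port.* In the Heisenberg picture these terms give $\dot N=S+S^\dagger-t_0$ and $\dot B=1+S^2-\frac12(1+t_0)S$. Their contribution to $\dot V$ is

$$-(d^\dagger d)^2-d^\dagger f_1d-\frac3{x(x-1)},\qquad f_1=\frac{1-t_0}2-t_1 .$$

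*Harmonic port.* The dissipator $\mathcal D[S^2]$ gives $\dot N=-2t_0t_{-1}$ and $\dot B=-t_0(1+t_{-1})S$. The port therefore contributes

$$(1+\beta)\left[-d^\dagger f_2d+\frac{3N}{x(x-1)(x-2)}\right],\qquad f_2=\frac{t_0(1+t_{-1})}2 .$$

*Internal loss.* The dissipator $\mathcal D[a]$ gives $\dot N=-N$ and $\dot B=-f_3S$, where

$$f_3=(N+\tfrac12)(x+1)-N\sqrt{x(x+1)} .$$

From $x+\frac12-\frac1{8x}\le\sqrt{x(x+1)}\le x+\frac12$ we get $0\le f_3\le N+\frac{17}8$. The loss contributes at most $\beta^3[-2N+f_3(N)+t_0f_3(N-1)]\le\frac{17}8\beta^3$.

Adding the three parts and using $\langle\dot V\rangle=0$,

$$\big\langle d^\dagger[f_1+(1+\beta)f_2]d\big\rangle\le\left\langle\frac{3(\beta N-1)}{(N+1)(N+2)(N+3)}\right\rangle+\frac{17}8\beta^3\le\left(\frac49+\frac{17}8\right)\beta^3 .$$

The last step uses $\max_{n>0}3(\beta n-1)/n^3=4\beta^3/9$.

Direct substitution gives $f_1+f_2=6/(x^3-x)$ and $f_2=1-\frac9{2x}+\frac3{x(x-1)}$. Hence

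$$f_1+(1+\beta)f_2\ge\beta+\frac6{x^3}-\frac{9\beta}{2x}\ge\beta-\frac32\beta^{3/2}\ge\frac\beta2 ,$$

and so $\langle d^\dagger d\rangle\le5.14\beta^2$.

To bound $\bar n$, multiply Eq. (12) by $k+\frac92$ and sum:

$$\bar n+\frac92\ge(1+\beta)\left\langle\frac{N(N-1)}{N+2}\right\rangle\ge(1+\beta)(\bar n-3).$$

Thus $\bar n\le3+7.5/\beta\le8/\beta$.

Energy balance gives $1-\eta=\langle d^\dagger d\rangle+\beta^3\bar n$. Since $1-S^2=(1+S)d$ and $\|S\|\le1$,

$$\eta-\eta_c\le(1+\beta)\|1-S^2\|_\rho^2\le4(1+\beta)\langle d^\dagger d\rangle .$$

Altogether $1-\eta_c\le(5.4\times5.14+7.8)\beta^2<36\beta^2$. ∎

### Resonators with one fundamental mode

Let $L=\sqrt{\kappa_e}\,a$ and $m_k=\langle a^\dagger aP_{k+1}\rangle$. Then $u_k\ge(\sqrt{Fp_k}-\sqrt{\kappa_em_k})^2$ and $\ell_k\ge\kappa m_k$. Equation (12) gives

$$h_k+h_{k-1}\le2\sqrt{Fp_k\kappa_em_k}-(\kappa_e+\kappa)m_k\le\frac{\kappa_e}{\kappa_e+\kappa}Fp_k . \tag{19}$$

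*Weak drive.* At $k=0$ we have $m_0=p_1$, so the first inequality gives $p_1\le4\kappa_eF/(\kappa_e+\kappa)^2$. Sum Eq. (19) over odd $k$, and bound the terms $k\ge3$ by Eq. (13):

$$\eta\le\frac{8\kappa_e^2F}{(\kappa_e+\kappa)^3}+O\!\left(\frac{F^3}{\kappa^3}\right)\le\frac{32F}{27\kappa}+O\!\left(\frac{F^3}{\kappa^3}\right).$$

*High efficiency.* Put $\eta=1-\epsilon$ and $n=F/\kappa_e$. Summing Eq. (19) over all $k$ gives $F/\kappa\ge n(1-\epsilon)/\epsilon$.

Equation (15) gives $\|a+\sqrt n\|_\rho^2\le n\epsilon$. The mode $a$ therefore has fidelity at least $1-n\epsilon$ with a coherent state of parity $e^{-2n}$. Its own mean parity is then at least $e^{-2n}-2\sqrt{n\epsilon}$.

This parity is also that of $N$, whose mean is at most $\epsilon$ by Eq. (14). So $e^{-2n}\le\epsilon+2\sqrt{n\epsilon}$, which forces $n\ge[\frac14-o(1)]\ln(1/\epsilon)$. This proves both entries of the table.

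*Linearized estimate.* This last calculation is an approximation for $n\gg1$, and no theorem depends on it. A fast resonant harmonic mode acts as two-photon loss [17]. At perfect feeding and for $\kappa\ll\kappa_e$, fluctuations obey $\delta\dot a=-\frac{\kappa_e}2(3\delta a+\delta a^\dagger)$, with vacuum noise of total rate $3\kappa_e$.

The quadrature variances are $3/4$ and $3/2$ of the vacuum value, so $\langle\delta a^\dagger\delta a\rangle=1/16$. Hence $\epsilon\simeq1/(16n)+n\kappa/F$, whose minimum over $n$ is $\frac12\sqrt{\kappa/F}$.
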